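\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}

\title{\bfseries Absorbing the Cube by a Simplex: from Hadamard Matrices to Every Dimension Above Six}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\paragraph{Abstract.}
We study simplices inside the $n$-dimensional cube that contain the cube after a dilation about their centroid. The smallest possible dilation factor, $\xi_n$, is at least $n$. Equality was known when a Hadamard matrix of order $n+1$ exists, and for $n=5$ and $n=9$. Nevskii and Ukhalov asked for which $n$ it holds, and no even example was known. We prove that $\xi_n=n$ for every $n\notin\{2,4,6\}$, by an explicit construction with rational vertices. We also prove that equality fails for $n=4$, as it does for $n=2$, so $n=6$ is the only undecided case. In every odd dimension our simplex is perfect: all vertices of the cube lie on the boundary of its dilate. Such simplices were known only in dimensions $1$, $3$ and $5$.

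\section{Introduction}

We study how well a cube can be approximated by a simplex inside it. Let $Q_n=[-1,1]^n$. For a simplex $S\subset Q_n$, let $\sigma S$ be its image under the dilation with factor $\sigma$ about its centroid. The \emph{absorption index} $\xi(S)$ is the least $\sigma$ such that $Q_n\subset\sigma S$, and $\xi_n$ is the minimum of $\xi(S)$ over all $S\subset Q_n$.

One motivation comes from approximation theory. If the vertices of $S$ are the nodes of a linear interpolation on the cube, then $\xi(S)$ bounds the norm of the interpolation projector from above and from below~\cite{N13}.

Nevskii~\cite{N10,N11} proved that $\xi_n\ge n$. The classical case of equality comes from a Hadamard matrix of order $n+1$. Such a matrix gives a regular simplex on vertices of the cube, and this simplex satisfies $S\subset Q_n\subset nS$. For $n>1$ this requires $n\equiv 3\pmod 4$, and whether it is available for all such $n$ is the Hadamard conjecture. Nevskii and Ukhalov~\cite{NU18} found two further cases, $\xi_5=5$ and $\xi_9=9$. In the plane equality fails, since $\xi_2=1+3/\sqrt5$.

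Even dimensions present a parity obstacle. Equality forces the centroid of $S$ to be the center of the cube~\cite{NU17}. If the number of vertices is odd, they therefore cannot all lie on one pair of opposite facets of the cube, as they do in the Hadamard examples. This leads to the question studied in~\cite{NU17,NU18}:
\begin{quote}
\emph{For which $n$ is there a simplex with $S\subset Q_n\subset nS$? Does one exist for every odd $n$, and for any even $n$?}
\end{quote}
We answer both parts affirmatively, and decide the question in every dimension other than six.

\paragraph{Organization.} Our results and earlier work occupy the rest of this section. Section~\ref{sec:prelim} characterizes the case of equality. Section~\ref{sec:blowup} introduces a blow-up operation and settles odd dimensions. Section~\ref{sec:core} settles even dimensions $n\ge8$. Section~\ref{sec:small} gives an explicit example for $n=8$ and rules out $n=2$ and $n=4$. Section~\ref{sec:conclusion} discusses the remaining case.

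\subsection{Our Contributions}

\paragraph{The exact value in all but three dimensions.} Our main result is the following.

\begin{theorem}\label{thm:main}
We have $\xi_n=n$ for every positive integer $n\notin\{2,4,6\}$. Moreover, $\xi_2>2$ and $\xi_4>4$.
\end{theorem}

The proof is elementary, and the only Hadamard matrices in it have order $2$ or $4$. It replaces each vertex of a small \emph{core} simplex by a whole simplex placed in new coordinates. In effect, this lets us give integer weights to the vertices of the core. A segment suffices as the core in all odd dimensions.

\paragraph{A core that removes the parity obstacle.} For even dimensions we construct a family of six-dimensional cores. We start from the regular tetrahedron in $Q_3$ and raise a new vertex over each edge of a path through its four vertices. The new vertices move weight along these edges, and allow any odd total weight $N\ge9$.

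\paragraph{Perfect simplices.} Following~\cite{NU18}, a simplex $S\subset Q_n$ is \emph{perfect} if $Q_n\subset\xi_nS$ and every vertex of $Q_n$ lies on the boundary of $\xi_nS$.

\begin{theorem}\label{thm:perfect}
Perfect simplices exist in every odd dimension.
\end{theorem}

\subsection{Related Work}

Lassak~\cite{L11} showed that a simplex of maximum volume in any convex body in $\R^n$ absorbs the body with factor $n+2$. Large simplices in cubes, and their relation to Hadamard matrices, are treated by Hudelson, Klee and Larman~\cite{HKL96}.

The lower bound on $\xi_n$ rests on \emph{axial diameters}, the lengths of the longest chords parallel to the coordinate axes. These were introduced by Scott~\cite{S89}, and Nevskii~\cite{N11} expressed them through barycentric coordinates. The general upper bound was $\xi_n<n+1$; see~\cite{N13}.

The closest work is that of Nevskii and Ukhalov. In~\cite{NU17} they study the structure of simplices with $S\subset Q_n\subset nS$. In~\cite{NU18} they give families of such simplices for $n=5,7,9$, and perfect simplices for $n=5$. Perfect simplices were known earlier for $n=1$ and $n=3$. To our knowledge, no exact value of $\xi_n$ was known for any even $n>2$.

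Lemma~\ref{lem:criterion} below collects facts due to these authors~\cite{N10,N11,NU17}, and we prove it to keep the paper self-contained. The doubling step in Section~\ref{sec:blowup} is modeled on the Haar basis.

\section{Preliminaries}\label{sec:prelim}

\subsection{Barycentric Coordinates}

Let $S\subset Q_n$ be a simplex with vertices $v_1,\dots,v_N$, where $N=n+1$. Write its barycentric coordinates as
\[
\lambda_j(x)=\lambda_j(0)+\sum_{i=1}^n l_{ij}x_i .
\]
We use the vectors $l_i=(l_{ij})_{j\le N}$ and $X_i=(v_{j,i})_{j\le N}$, so $X_i\in[-1,1]^N$ lists the $i$-th coordinates of the vertices. Differentiating $\sum_j\lambda_j(x)=1$ and $\sum_j\lambda_j(x)v_j=x$ gives
\begin{equation}\label{eq:biorth}
\sum_j l_{ij}=0,\qquad \langle l_i,X_k\rangle=\begin{cases}1&i=k,\\0&i\ne k.\end{cases}
\end{equation}
In particular, $X_1,\dots,X_n$ are linearly independent.

The dilate $\sigma S$ is the set on which $\lambda_j\ge(1-\sigma)/N$ for all $j$. Hence $Q_n\subset\sigma S$ if and only if
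\begin{equation}\label{eq:absorb}
\lambda_j(0)-\sum_i|l_{ij}|\ \ge\ \frac{1-\sigma}{N}\qquad\text{for all }j.
\end{equation}
The minimum defining $\xi_n$ is attained. Indeed, $Q_n\subset\sigma S$ bounds the volume of $S$ from below, so a minimizing sequence has a nondegenerate limit point.

\subsection{Full Simplices and the Case of Equality}

\begin{definition}
A simplex $S\subset Q_n$ is \emph{full} if, for every $i$, it contains two points $p_i^+$ and $p_i^-$ with $p_i^+-p_i^-=2e_i$. It is \emph{centered} if its centroid is the origin.
\end{definition}

If the convex hull of $n+1$ points of $Q_n$ contains such a pair for every $i$, then the points are affinely independent. So we will not need to check nondegeneracy separately. We regard the single point $Q_0$ as a full centered simplex.

\begin{lemma}\label{lem:criterion}
Every simplex $S\subset Q_n$ has $\xi(S)\ge n$, with equality if and only if $S$ is full and centered. In the case of equality, for all $i$ and $j$,
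\begin{equation}\label{eq:tight}
l_{ij}\,X_i(j)=|l_{ij}|,\qquad \|l_i\|_1=1,\qquad \sum_k|l_{kj}|=1-\frac1N .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:biorth} we have $\|l_i\|_1\ge\langle l_i,X_i\rangle=1$. Equality holds exactly when
\begin{equation}\label{eq:compl}
l_{ij}\,X_i(j)=|l_{ij}|\qquad\text{for all }j .
\end{equation}

We claim that \eqref{eq:compl} holds if and only if $S$ contains a pair $p_i^\pm$. If $\|l_i\|_1=1$, then the positive and negative parts of $l_i$ each have sum $1/2$. So the points $p_i^\pm=2\sum_j\max(\pm l_{ij},0)\,v_j$ lie in $S$, and their difference is $2e_i$ by \eqref{eq:biorth}. Conversely, suppose that a pair $p_i^\pm$ exists. Then $p_i^\pm$ has $i$-th coordinate $\pm1$, so $\lambda_j(p_i^\pm)>0$ only if $X_i(j)=\pm1$. Since $2l_{ij}=\lambda_j(p_i^+)-\lambda_j(p_i^-)$, we obtain \eqref{eq:compl}.

Summing \eqref{eq:absorb} over $j$ gives $\xi(S)\ge\sum_i\|l_i\|_1\ge n$. By the claim, equality forces $S$ to be full.

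Now let $S$ be full. By \eqref{eq:compl},
\[
1=\lambda_j(v_j)=\lambda_j(0)+\sum_i|l_{ij}| .
\]
The left side of \eqref{eq:absorb} is therefore $2\lambda_j(0)-1$, and
\[
\xi(S)=1+N\bigl(1-2\min_j\lambda_j(0)\bigr).
\]
This equals $n$ if and only if $\min_j\lambda_j(0)=1/N$, that is, if and only if $S$ is centered. The identities \eqref{eq:tight} follow.
\end{proof}

\section{The Blow-Up Construction}\label{sec:blowup}

In this section we build large full simplices from small ones. The construction has one free point for each piece, and we use these points to move the centroid to the origin.

Let $K\subset Q_{r-1}$ be a full simplex with vertices $c_1,\dots,c_r$, which we call the \emph{core}. For each $h\le r$, let $B_h\subset Q_{m_h-1}$ be a full simplex with $m_h\ge1$ vertices and centroid $g_h$, and choose a point $z_h\in B_h$. Put $N=\sum_hm_h$. The \emph{blow-up} is the convex hull of the $N$ points
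\[
(c_h;\ z_1,\dots,z_{h-1},\,u,\,z_{h+1},\dots,z_r),\qquad h\le r,\quad u\text{ a vertex of }B_h .
\]
These points lie in a cube of dimension $(r-1)+\sum_h(m_h-1)=N-1$.

\begin{lemma}\label{lem:blowup}
The blow-up is a full simplex in $Q_{N-1}$, and it contains $K\times\{(z_1,\dots,z_r)\}$. Its centroid has core part $\frac1N\sum_hm_hc_h$, and $h$-th part $\frac1N\bigl(m_hg_h+(N-m_h)z_h\bigr)$.
\end{lemma}

\begin{proof}
For each $h$, the blow-up contains the set
\[
\{c_h\}\times\{z_1\}\times\dots\times B_h\times\dots\times\{z_r\}.
\]
This supplies the required pairs of points for the coordinates of $B_h$. It also shows that the blow-up contains $(c_h;z_1,\dots,z_r)$ for every $h$. Hence it contains $K\times\{(z_1,\dots,z_r)\}$, which supplies the pairs for the core coordinates. The formula for the centroid follows by averaging the vertices.
\end{proof}

The pieces $B_h$ do not have to be centered. A weaker property is enough.

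\begin{definition}
A full simplex with centroid $g$ is \emph{reversible} if it contains $-g$.
\end{definition}

\begin{lemma}\label{lem:center}
Suppose that $\sum_hm_hc_h=0$, that every $B_h$ is reversible, and that $m_h\le N/2$ for every $h$. Then the points $z_h$ can be chosen so that the blow-up is centered.
\end{lemma}

\begin{proof}
Take $z_h=-\frac{m_h}{N-m_h}\,g_h$. Since $m_h\le N-m_h$, this point lies on the segment from $g_h$ to $-g_h$, and hence in $B_h$. By Lemma~\ref{lem:blowup}, every part of the centroid vanishes.
\end{proof}

We now apply this with the smallest core, the segment with $c_1=1$ and $c_2=-1$.

\begin{lemma}\label{lem:pieces}
For every $m\ge1$ there is a reversible full simplex $T_m\subset Q_{m-1}$ with $m$ vertices. If $m$ is even, then $T_m$ is centered.
\end{lemma}

\begin{proof}
We use induction on $m$, starting from $T_1=Q_0$.

If $m$ is even, blow up the segment with $B_1=B_2=T_{m/2}$. Lemma~\ref{lem:center} gives a full centered simplex, which is in particular reversible.

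If $m\ge3$ is odd, blow up the segment with $B_1=T_{m-1}$, $z_1=0$ and $B_2=T_1$. This is allowed because $T_{m-1}$ is centered. By Lemma~\ref{lem:blowup}, the result has centroid $\bigl(\frac{m-2}{m};0\bigr)$ and contains $[-1,1]\times\{0\}$. It is therefore reversible.
\end{proof}

Lemmas~\ref{lem:criterion} and~\ref{lem:pieces} show that $\xi_n=\xi(T_{n+1})=n$ for every odd $n$. Next we show that the same simplices are perfect.

\begin{proof}[Proof of Theorem~\ref{thm:perfect}]
We prove the following by induction on $m$: for every vertex $x$ of $Q_{m-1}$, some barycentric coordinate of $T_m$ attains its minimum over $Q_{m-1}$ at $x$. This is trivial for $m=1$.

For $m>1$, the simplex $T_m$ is a blow-up of the segment, and its pieces $B_1,B_2$ come earlier in the sequence. Write points as $(t;y_1,y_2)$. Let $u$ be a vertex of $B_1$, and let $\mu_u$ be its barycentric coordinate in $B_1$. The barycentric coordinate of the vertex $(1;u,z_2)$ of $T_m$ is
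\[
\mu_u(y_1)-\frac{1-t}{2}\,\mu_u(z_1),
\]
as one checks by evaluating at all vertices of $T_m$. This function does not depend on $y_2$. It is nondecreasing in $t$, because $z_1\in B_1$.

Let $x=(t;y_1,y_2)$ be a vertex of the cube. If $t=-1$, use the induction hypothesis to choose $u$ such that $\mu_u$ is minimized at $y_1$. The displayed function is then minimized at $x$. If $t=1$, argue in the same way with $B_2$. This completes the induction.

Finally, let $n$ be odd. By \eqref{eq:tight}, every barycentric coordinate of $T_{n+1}$ has minimum $\frac2N-1=\frac{1-n}{N}$ over $Q_n$. So every vertex of $Q_n$ lies on the boundary of $nT_{n+1}$.
\end{proof}

\section{A Seven-Vertex Core for Even Dimensions}\label{sec:core}

To reach even $n$ through Lemma~\ref{lem:center}, we need a core with $\sum_hm_hc_h=0$ for positive integers $m_h$ of odd sum. No coordinate of such a core can take only the values $\pm1$. This excludes both the segment and the regular tetrahedron.

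We modify the tetrahedron by adding three vertices, each in a new dimension. A new vertex projects to an interior point of an edge, so two of its three old coordinates lie strictly between $-1$ and $1$. The difficulty is to keep the simplex full while making the weighted mean of each new coordinate zero.

\begin{lemma}\label{lem:core}
For every integer $\tau\ge2$ there is a full simplex in $Q_6$ with vertices $A,B,C,D,R,P,U$ such that
\[
A+B+C+D+R+\tau P+\tau U=0 .
\]
\end{lemma}

\begin{proof}
Set
\[
N=2\tau+5,\qquad s=\frac1{2\tau},\qquad \gamma=1-\frac{2\tau}{N}=\frac5N,\qquad \delta=1-\frac2N .
\]
Let $\Delta\subset Q_3$ be the tetrahedron with vertices
\[
a=(1,1,1),\quad b=(1,-1,-1),\quad c=(-1,1,-1),\quad d=(-1,-1,1).
\]
It contains $\pm e_1,\pm e_2,\pm e_3$, which are the midpoints of its edges. Its edges $ab$ and $cd$ consist of the points $(1,t,t)$ and $(-1,t,-t)$, respectively, with $|t|\le1$. Thus $\Delta$ contains
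\[
p=(1,-s,-s),\qquad u=(-1,-s,s),\qquad r=(0,1,0).
\]
Define the affine map $\Lambda:\R^3\to\R^6$ by
\[
\Lambda(x)=\bigl(x_1,\ x_2,\ x_3,\ -1+\gamma(1-x_1),\ -1+\gamma(1+x_1),\ -1+\delta(1-x_2)\bigr).
\]
Let $A,B,C,D$ be the images of $a,b,c,d$ under $\Lambda$, and put
\[
P=\Lambda(p)+2e_4,\qquad U=\Lambda(u)+2e_5,\qquad R=\Lambda(r)+2e_6 .
\]
Let $K$ be the convex hull of these seven points. Note that $\Lambda(\Delta)\subset K$.

First, $K\subset Q_6$. Indeed, $\Lambda$ maps $Q_3$ into $Q_6$ because $0\le\gamma,\delta\le1$. Moreover, $\Lambda(p)_4=\Lambda(u)_5=\Lambda(r)_6=-1$, so adding $2$ to these coordinates keeps the points in the cube.

Second, we check the weighted sum. We have $a+b+c+d=0$ and $r+\tau p+\tau u=0$. Since $\Lambda$ is affine and the weights add up to $N$,
\[
A+B+C+D+R+\tau P+\tau U=N\Lambda(0)+2\tau e_4+2\tau e_5+2e_6 .
\]
The right side is zero by the choice of $\gamma$ and $\delta$.

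It remains to show that $K$ is full.

\emph{Directions $4$, $5$ and $6$.} Use the pairs $\{P,\Lambda(p)\}$, $\{U,\Lambda(u)\}$ and $\{R,\Lambda(r)\}$.

\emph{Direction $3$.} We have $\Lambda(e_3)-\Lambda(-e_3)=2e_3$.

\emph{Direction $2$.} We have $\Lambda(e_2)-\Lambda(-e_2)=2e_2-2\delta e_6$. Since $r=e_2$, the point
\[
\Lambda(e_2)+2\delta e_6=\delta R+(1-\delta)\Lambda(r)
\]
lies in $K$. Its difference with $\Lambda(-e_2)$ is $2e_2$.

\emph{Direction $1$.} Put
\[
t=\frac{\gamma s}{1-\gamma}=\frac{5}{4\tau^2}.
\]
As $\tau\ge2$, we have $0<t\le1$. So $p'=(1,t,t)$ and $u'=(-1,t,-t)$ lie in $\Delta$. By the choice of $t$,
\[
\gamma p+(1-\gamma)p'=e_1,\qquad \gamma u+(1-\gamma)u'=-e_1 .
\]
Hence $K$ contains the two points
\[
\gamma P+(1-\gamma)\Lambda(p')=\Lambda(e_1)+2\gamma e_4,\qquad
\gamma U+(1-\gamma)\Lambda(u')=\Lambda(-e_1)+2\gamma e_5 .
\]
Since $\Lambda(e_1)-\Lambda(-e_1)=2e_1-2\gamma e_4+2\gamma e_5$, their difference is $2e_1$.
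\end{proof}

With this core in hand, the even case follows at once.

\begin{theorem}\label{thm:even}
For every even $n\ge8$ we have $\xi_n=n$.
\end{theorem}

\begin{proof}
Let $\tau=(n-4)/2\ge2$, so that $N=n+1=2\tau+5$. Blow up the core of Lemma~\ref{lem:core}, using the piece $T_\tau$ at $P$ and at $U$, and the piece $T_1$ at the other five vertices. All pieces are reversible by Lemma~\ref{lem:pieces}, and each has fewer than $N/2$ vertices. Lemma~\ref{lem:center} gives a full centered simplex in $Q_n$. By Lemma~\ref{lem:criterion}, $\xi_n=n$.
\end{proof}

\section{Small Dimensions}\label{sec:small}

\subsection{An Explicit Simplex in Dimension Eight}

For $\tau=2$, the construction produces the following nine vertices.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|rrrrrrrr}
A&1&1&1&-1&1/9&-1&0&0\\
B&1&-1&-1&-1&1/9&5/9&0&0\\
C&-1&1&-1&1/9&-1&-1&0&0\\
D&-1&-1&1&1/9&-1&5/9&0&0\\
R&0&1&0&-4/9&-4/9&1&0&0\\
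P_\pm&1&-1/4&-1/4&1&1/9&-1/36&\pm1&0\\
U_\pm&-1&-1/4&1/4&1/9&1&-1/36&0&\pm1
\end{array}
\]
Each coordinate sums to zero over the nine vertices. Write $\bar P=\frac12(P_++P_-)$ and $\bar U=\frac12(U_++U_-)$. The following pairs certify that the simplex is full.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|l|l}
i&p_i^+&p_i^-\\\hline
1&\frac59\bar P+\frac7{24}A+\frac{11}{72}B&\frac59\bar U+\frac7{24}C+\frac{11}{72}D\\
2&\frac79R+\frac19A+\frac19C&\frac12B+\frac12D\\
3&\frac12A+\frac12D&\frac12B+\frac12C\\
4&\bar P&\frac38A+\frac58B\\
5&\bar U&\frac38C+\frac58D\\
6&R&\frac12A+\frac12C\\
7&P_+&P_-\\
8&U_+&U_-
\end{array}
\]
Together with Lemma~\ref{lem:criterion}, these two tables give a direct check that $\xi_8=8$.

\subsection{Failure in Dimensions Two and Four}

\begin{theorem}\label{thm:fail}
We have $\xi_2>2$ and $\xi_4>4$.
\end{theorem}

\begin{proof}
The minimum defining $\xi_n$ is attained. So by Lemma~\ref{lem:criterion}, it suffices to rule out a full centered simplex. Suppose that one exists.

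Let $I_i^+$ and $I_i^-$ be the sets on which $l_i$ is positive and negative. By \eqref{eq:biorth} and \eqref{eq:tight}, the entries $|l_{ij}|$ sum to $1/2$ on each of these sets, and $X_i=\pm1$ on $I_i^\pm$. The vector $X_i$ has sum zero. It therefore has at most $n/2$ entries equal to $1$, and at most $n/2$ entries equal to $-1$. Call the coordinate $i$ \emph{short} if $I_i^+$ and $I_i^-$ are both singletons. Since $\sum_i|l_{ij}|<1$ for every $j$, distinct short coordinates have disjoint supports.

If $n=2$, both coordinates are short. This requires four vertices, and there are only three.

Now let $n=4$, so that $\sum_i|l_{ij}|=4/5$ for each of the five vertices $j$.

\emph{Step 1: $|I_i^+|=|I_i^-|$ for every $i$.} Otherwise, after reflecting coordinate $i$, we have $I_i^+=\{a\}$ and $I_i^-=\{b,c\}$. As $|l_{ia}|=1/2<4/5$, there is $k\ne i$ with $l_{ka}\ne0$, and so $X_k(a)=\pm1$. The equation $\langle l_i,X_k\rangle=0$ expresses $X_k(a)$ as a convex combination of $X_k(b)$ and $X_k(c)$ with positive coefficients. All three entries are then equal to $1$, or all are equal to $-1$. This is impossible.

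Thus every coordinate is either short or \emph{long}, meaning that $|I_i^\pm|=2$. For a long coordinate, $X_i$ is a permutation of $(1,1,-1,-1,0)$.

\emph{Step 2: every coordinate is long.} Suppose that some short coordinate has support $\{a,b\}$. At most two coordinates are short, so there are two long coordinates $i$ and $k$. By \eqref{eq:biorth}, each of $X_i$ and $X_k$ takes the same value at $a$ and at $b$. After reflections, this value is $1$ for both. Then $I_i^+=\{a,b\}$, and $X_k\le0$ on $I_i^-$. Hence $\langle l_i,X_k\rangle\ge1/2$, which contradicts \eqref{eq:biorth}.

\emph{Step 3: the zeros of $X_1,\dots,X_4$ are at distinct vertices.} Fix $i$. Write $I_i^+=\{a,b\}$ and $I_i^-=\{c,d\}$, and put $w_j=2|l_{ij}|$. These four weights are positive, and $w_a+w_b=w_c+w_d=1$. Suppose that $X_k(a)=0$. Then $k\ne i$, and \eqref{eq:biorth} gives
\[
w_bX_k(b)=w_cX_k(c)+w_dX_k(d).
\]
Since $w_b<1$, we must have $X_k(c)=-X_k(d)$. It follows that
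\begin{equation}\label{eq:zero}
w_b=|w_c-w_d| .
\end{equation}
The same equation determines $X_k(c)$ and $X_k(d)$ from $X_k(b)$, and the zero sum determines the fifth entry. So $X_k$ is determined up to sign. By linear independence, at most one of the four vectors vanishes at $a$. The same holds at $b$, $c$ and $d$.

The four vectors cannot all vanish at one vertex, since they would then lie in a three-dimensional space. Hence, for every $k$, the zero of $X_k$ lies in $I_i^+\cup I_i^-$ for some $i$. By the previous paragraph, no other vector vanishes there.

\emph{Step 4: the contradiction.} Keep the notation of Step 3. The three vectors $X_k$ with $k\ne i$ vanish at three distinct vertices among $a,b,c,d$. By symmetry, we may assume that these are $a,b,c$. Applying \eqref{eq:zero} at $a$ and at $b$ gives $w_b=|w_c-w_d|=w_a$. Applying it at $c$ gives $w_d=|w_a-w_b|=0$. This contradicts $w_d>0$.
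\end{proof}

Theorem~\ref{thm:main} now follows from Lemmas~\ref{lem:criterion} and~\ref{lem:pieces} for odd $n$, from Theorem~\ref{thm:even} for even $n\ge8$, and from Theorem~\ref{thm:fail} for $n=2,4$.

\section{Conclusion and Discussion}\label{sec:conclusion}

We showed that the bound $\xi_n\ge n$ is attained in every dimension outside $\{2,4,6\}$, and that it is not attained for $n=2$ or $n=4$. Thus the value of $\xi_n$ does not depend on the Hadamard conjecture, and parity is an obstacle only in low dimensions. We also constructed perfect simplices in all odd dimensions. We do not know in which even dimensions perfect simplices exist.

\paragraph{The challenge of dimension six.} We have not decided whether $\xi_6=6$. The core of Lemma~\ref{lem:core} with $\tau=1$ has seven vertices and is centered, but our proof that it is full needs $5/(4\tau^2)\le1$, which fails. In the other direction, the argument for $n=4$ uses the fact that a long coordinate has a single pattern of values. With seven vertices there are continuous families of patterns. The exact value of $\xi_4$ also remains open.

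\end{document}
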